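\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\gs}{\gamma_{t2}}
\newcommand{\gt}{\gamma_{t}}
\newcommand{\rt}{\rho_o^{\{2\}}}

\title{A proof of the semitotal analogue of Vizing's conjecture,\\ and equality in Ho's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2018, Asplund, Davila and Krop conjectured that any two graphs $G$ and $H$ without isolated vertices satisfy
$$\gs(G\square H)\ge \tfrac12\gs(G)\gs(H),$$
where $\gs$ is the semitotal domination number. They established the inequality with $\frac13$ in place of $\frac12$. We prove their conjecture, and show that the constant is optimal even for large trees.

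The same inequality for the total domination number is a theorem of Ho (2008), and it has been an open problem to determine when equality holds in it. We solve this problem as well. As suspected by Bre\v{s}ar, Hartinger, Kos and Milani\v{c}, if two connected graphs attain equality, then one of them is $K_2$.

Both proofs involve pairing vertices through common neighbors, as does Steiner's recent progress on Vizing's conjecture.
\end{abstract}

\section{Introduction}
A set $D$ of vertices of a graph $G$ is \emph{dominating} if each vertex outside $D$ has a neighbor in $D$, and \emph{total dominating} if each vertex of $G$ has a neighbor in $D$. Goddard, Henning and McPillan~\cite{GHM} introduced an intermediate notion: a dominating set is \emph{semitotal} if each of its vertices is within distance two of another of its vertices. The smallest sizes of such sets are denoted by $\gamma(G)$, $\gt(G)$ and $\gs(G)$, respectively. If $G$ has no isolated vertices, then
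$$\gamma(G)\le \gs(G)\le \gt(G)\le 2\gamma(G).$$

The study of these parameters in Cartesian products\footnote{The graph $G\square H$ has vertex set $V(G)\times V(H)$. Two pairs are adjacent when they agree in one coordinate and are adjacent in the other.} goes back to Vizing's conjecture~\cite{Vizing} that $\gamma(G\square H)\ge\gamma(G)\gamma(H)$; see the survey~\cite{survey}. Clark and Suen~\cite{CS} proved that inequality up to a factor of $\frac12$. Steiner~\cite{Steiner} recently raised the factor to about $0.5643$, and Aliabadi and Krop~\cite{AK} then raised it to $\frac23$.

For total and semitotal domination, the example $K_2\square K_2=C_4$ rules out any factor larger than $\frac12$. Henning and Rall~\cite{HR} asked in 2005 whether $\frac12$ is correct for total domination, and Ho showed that it is.

\begin{thm}[Ho~\cite{Ho}]\label{thm:ho}
If $G$ and $H$ have no isolated vertices, then
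$$\gt(G\square H)\ge \tfrac12\gt(G)\gt(H).$$
\end{thm}

The semitotal counterpart has been open since 2018.

\begin{conj}[Asplund, Davila and Krop~\cite{ADK}]\label{con:adk}
If $G$ and $H$ have no isolated vertices, then
$$\gs(G\square H)\ge \tfrac12\gs(G)\gs(H).$$
\end{conj}

Asplund, Davila and Krop proved this with the constant $\frac13$, and we know of no better constant valid for all graphs. The bound $\gamma(G\square H)\ge\frac12\gamma(G)\gt(H)$ of Bre\v{s}ar, Hartnell, Henning, Kuenzel and Rall~\cite{BHHKR} covers the case $\gs(G)=\gamma(G)$. In general, however, $\gs$ can be twice as large as $\gamma$. The bound of~\cite{AK} therefore yields only the constant $\frac16$, and even Vizing's inequality would yield only $\frac14$. Our first main result settles the conjecture.

\begin{thm}\label{thm:main}
If $G$ and $H$ have no isolated vertices, then
$$\gs(G\square H)\ge \tfrac12\gs(G)\gs(H).$$
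The constant $\frac12$ cannot be increased, even if $G$ and $H$ are required to be trees with arbitrarily large semitotal domination numbers.
\end{thm}

Our second main result concerns the pairs attaining equality in Theorem~\ref{thm:ho}. These were determined by Henning and Rall~\cite{HR} when one factor is a tree, by Lu and Hou~\cite{LH} when one factor is a cycle or $K_2$, and by Bre\v{s}ar, Hartinger, Kos and Milani\v{c}~\cite{BHKM} when one factor has total domination number two. The general case is posed as an open problem in~\cite{BHKM}, whose authors suspected that for connected graphs one factor must be $K_2$. They also constructed large connected graphs for which $\gt(G\square H)/(\gt(G)\gt(H))$ tends to $\frac12$, so this cannot be proved by gaining a constant factor. We confirm their suspicion.

\begin{thm}\label{thm:equality}
Let $G$ and $H$ have no isolated vertices. Then
$$\gt(G\square H)=\tfrac12\gt(G)\gt(H)$$
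if and only if, possibly after exchanging the two graphs, $H$ is a disjoint union of copies of $K_2$ and $\gt(G\square K_2)=\gt(G)$.
\end{thm}

The graphs with $\gt(G\square K_2)=\gt(G)$ were described by Lu and Hou~\cite{LH} (see also~\cite[Theorem~2]{BHKM}), so this completes the characterization. A strengthening of Ho's inequality was proposed in~\cite[Question~1]{BHKM} as a step towards it. Our proof does not use that strengthening, and we do not decide it.

We obtain Theorem~\ref{thm:main} from a stronger bound, which involves two further parameters. Call a set of vertices of $H$ a \emph{patch} if it is a \emph{proper} subset of some closed neighborhood in $H$. Let $\sigma(H)$ be the least number of patches that cover $V(H)$. We will see that $\gs(H)\le\sigma(H)\le\gt(H)$. Also, let $\rt(G)$ be the largest total weight of a function $V(G)\to\mathbb Z_{\ge0}$ that gives every open neighborhood weight at most two.

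\begin{thm}\label{thm:key}
If $G$ and $H$ have no isolated vertices, then
$$\gs(G\square H)\ge \max\left\{\frac{\gs(G)}{2},\ \frac{3\gs(G)-\rt(G)}{4}\right\}\sigma(H).$$
\end{thm}

The second term is the semitotal analogue of~\cite[Theorem~1.4]{Steiner}. It exceeds the first whenever $\rt(G)<\gs(G)$.

We now describe the method and its sources. Following Clark and Suen, we partition $V(H)$ and project each of the resulting layers of a dominating set of $G\square H$ to $G$. Each projection leaves over some vertices that still have to be dealt with. One step in the proof of Steiner~\cite{Steiner}, which extends an argument of Bre\v{s}ar~\cite{Bresar}, is to pair up leftover vertices through common neighbors. A pair then costs no more than a single vertex, and the unpaired vertices form a packing.

Steiner's lemmas give the second term in Theorem~\ref{thm:key}. For Conjecture~\ref{con:adk} we use similar pairs in the other factor, inside the copies of $H$. The natural count in one copy of $H$ can fail, by one unit for each of certain clusters of vertices. Each such cluster contains a pair with a common neighbor, and we show that this pair saves one unit in an \emph{adjacent} copy of $H$. The errors therefore cancel. For Theorem~\ref{thm:equality} we use that, in the extremal case, no pairing can be possible. This forces enough packing structure for a degree count to finish the proof.

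\paragraph*{Notation and Terminology.} From now on, graphs are finite, simple, non-empty and without isolated vertices. We write $N_G(\cdot)$ and $N_G[\cdot]$ for the open and closed neighborhood of a vertex or a set, $d_G$ for the distance, and $[k]$ for $\{1,\dots,k\}$. Distances in $G\square H$ are sums of the distances in the two coordinates. A neighbor $(g',h)$ of $(g,h)$ is \emph{horizontal}, and a neighbor $(g,h')$ is \emph{vertical}. Given $D\subseteq V(G\square H)$, we put
$$C_g:=\{h\in V(H):(g,h)\in D\},\qquad R_h:=\{g\in V(G):(g,h)\in D\}.$$
For $S\subseteq V(G)$, let $\tau_G(S)$ be the least size of a set $T$ with $S\subseteq N_G(T)$. An \emph{open packing} is a set of vertices no two of which have a common neighbor, and $\rho_o(S)$ is the largest size of an open packing of $G$ contained in $S$. For $Z\subseteq V(H)$, let $\sigma_H(Z)$ be the least number of patches that cover $Z$. Open neighborhoods, singletons and subsets of patches are all patches.

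\paragraph*{Organization.} Section~\ref{sec:aux} contains the versions of Steiner's lemmas for open neighborhoods, followed by the facts we need about patches. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:key}, deduce Theorem~\ref{thm:main}, and then prove Theorem~\ref{thm:equality}.

\paragraph*{AI Disclosure.} The results and the text of this paper were produced by an AI system. No proof relies on a computer calculation.

\section{Auxiliary results}\label{sec:aux}
The first two lemmas are Lemmas~2.2 and~2.3 of~\cite{Steiner} with open neighborhoods in place of closed ones. The arguments are Steiner's, and we include them for completeness. The second lemma is needed only for the second term in Theorem~\ref{thm:key}.

For $S\subseteq V(G)$, let $A_S$ be the graph on $S$ in which two vertices are adjacent if they have a common neighbor in $G$. If $A_S$ has a matching with $t$ edges, we can choose a common neighbor for each matched pair and a neighbor for each unmatched vertex. This shows that
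\begin{equation}\label{eq:matching}
\tau_G(S)\le |S|-t.
\end{equation}

\begin{lem}\label{lem:half}
For every $S\subseteq V(G)$, we have $2\tau_G(S)\le |S|+\rho_o(S)$. In particular $\tau_G(S)\le|S|$, with equality only if $S$ is an open packing.
\end{lem}
\begin{proof}
Take a maximum matching of $A_S$, with $t$ edges. The $|S|-2t$ unmatched vertices form an open packing. By~\eqref{eq:matching}, $2\tau_G(S)\le|S|+(|S|-2t)\le|S|+\rho_o(S)$.
\end{proof}

\begin{lem}\label{lem:third}
For every $S\subseteq V(G)$, we have $3\tau_G(S)\le |S|+\rt(G)$.
\end{lem}
\begin{proof}
We use induction on $|S|$. If some vertex $v$ has at least three neighbors in $S$, we apply the induction hypothesis to $S\setminus N_G(v)$ and use $\tau_G(S)\le\tau_G(S\setminus N_G(v))+1$. So assume that there is no such vertex.

Let $P\subseteq S$ be an open packing of size $\rho_o(S)$. Let $B$ be the spanning subgraph of $A_S$ formed by the edges between $P$ and $S\setminus P$, and let $t$ be its matching number. By K\"onig's theorem, $B$ has an independent set $I$ of size $|S|-t$. By~\eqref{eq:matching}, $|I|\ge\tau_G(S)$.

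Let $f$ be the sum of the indicator functions of $P$ and $I$. Suppose that some open neighborhood has weight more than two. Then it contains exactly two vertices $s,s'$ of $S$, where $f(s)=2$ and $f(s')\ge1$. Since $s\in P$, we have $s'\notin P$, and hence $s'\in I$. But then $ss'$ is an edge of $B$ inside $I$, which is impossible. Therefore
$$\rt(G)\ge|P|+|I|\ge\rho_o(S)+\tau_G(S).$$
Together with Lemma~\ref{lem:half}, this gives the claim.
\end{proof}

Projections may contain repeated vertices. The next observation shows that these do no harm.

\begin{obs}\label{obs:list}
Let $v_1,\dots,v_k$ be vertices, not necessarily distinct, which dominate $G$. Suppose that for each $i$ there is some $j\ne i$ with $d_G(v_i,v_j)\le2$. Then $\gs(G)\le k$.
\end{obs}
\begin{proof}
Start with the set $\{v_1,\dots,v_k\}$, and add one neighbor of each vertex that is listed more than once. The result is a semitotal dominating set of size at most $k$.
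\end{proof}

\begin{lem}\label{lem:sandwich}
Every graph $H$ satisfies $\gs(H)\le\sigma(H)\le\gt(H)$.
\end{lem}
\begin{proof}
The second inequality holds because open neighborhoods are patches. For the first, let $\pi_1,\dots,\pi_k$ be patches covering $V(H)$, where $\pi_i\subsetneq N_H[v_i]$. The vertices $v_1,\dots,v_k$ dominate $H$. For each $i$, a vertex of $N_H[v_i]\setminus\pi_i$ lies in some $\pi_j$ with $j\ne i$, and so $d_H(v_i,v_j)\le2$. Now apply Observation~\ref{obs:list}.
\end{proof}

Call a non-empty set $K\subseteq V(H)$ \emph{linked} if the graph on $K$ that joins vertices at distance at most two in $H$ is connected. The last lemma says that the neighborhood of a linked set can be covered with at most one extra patch.

\begin{lem}\label{lem:linked}
Let $K\subseteq V(H)$ be linked and let $Z\subseteq V(H)$. Then $\sigma_H(Z\cap N_H[K])\le|K|+1$. If $K$ contains two adjacent vertices, or if $N_H[K]\not\subseteq Z$, then $\sigma_H(Z\cap N_H[K])\le|K|$.
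\end{lem}
\begin{proof}
Let $K_0\subseteq K$ be non-empty. Starting from $K_0$, we can add the other vertices of $K$ one at a time so that each new vertex $v$ is within distance two of a vertex already present. The part of $N_H[v]$ that is not yet dominated is then a proper subset of $N_H[v]$, and so it is a patch. Consequently,
$$\sigma_H(Z\cap N_H[K])\le\sigma_H(Z\cap N_H[K_0])+|K|-|K_0|.$$
For $K_0=\{r\}$, the set $N_H[K_0]$ is covered by the two patches $\{r\}$ and $N_H(r)$. This gives the first bound. If $r,r'\in K$ are adjacent, take $K_0=\{r,r'\}$ and note that $N_H[K_0]=N_H(r)\cup N_H(r')$. If $N_H[r]\not\subseteq Z$ for some $r\in K$, take $K_0=\{r\}$ and note that $Z\cap N_H[r]$ is a patch.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We begin with Theorem~\ref{thm:key}. The sets $L_i$ and $W_i$ below are close to the sets of ``missing'' and ``uncovered'' vertices in~\cite{ADK}. There, their total size is bounded by $2|D|$. The partition into patches and the transfer of pairs between copies of $H$ bring this down to $|D|$.

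\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $D$ be a minimum semitotal dominating set of $G\square H$. Put $k:=\sigma(H)$, and partition $V(H)$ into patches $\pi_1,\dots,\pi_k$. By the minimality of $k$,
\begin{equation}\label{eq:exchange}
\sigma_H\Big(\bigcup_{i\in X}\pi_i\Big)\ge|X|\qquad\text{for every }X\subseteq[k].
\end{equation}
Let $D_i:=D\cap(V(G)\times\pi_i)$. Call $(g,h)\in D_i$ \emph{lonely} if $d_G(g,g')\ge3$ for every other vertex $(g',h')$ of $D_i$. Let $W_i$ be the set of first coordinates of the lonely vertices of $D_i$. Let $L_i$ be the set of vertices of $G$ that are not dominated by the first coordinates of the vertices of $D_i$. The sets $L_i$ and $W_i$ are disjoint, and we put $S_i:=L_i\cup W_i$.

\medskip\noindent\textbf{Step 1: completing the projections.} We claim that
\begin{equation}\label{eq:row}
\gs(G)\le|D_i|+\tau_G(S_i)\qquad\text{for every }i\in[k].
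\end{equation}
Choose $T\subseteq V(G)$ of size $\tau_G(S_i)$ with $S_i\subseteq N_G(T)$. List the first coordinates of the vertices of $D_i$, with multiplicity, followed by the vertices of $T$. This list dominates $G$.

An entry coming from a non-lonely vertex is within distance two of another entry coming from $D_i$. An entry coming from a lonely vertex has a neighbor in $T$. An entry $t\in T$ has a neighbor in $T$ if $t\in L_i$, and otherwise it is within distance one of an entry coming from $D_i$. Thus Observation~\ref{obs:list} gives~\eqref{eq:row}.

The next two steps show that
\begin{equation}\label{eq:total}
\sum_{i=1}^k|S_i|\le|D|.
\end{equation}

\medskip\noindent\textbf{Step 2: choosing the pairs.} Call a lonely vertex $(g,h)$ \emph{stranded} if $D$ contains no vertex $(g',h')$ with $g'\in N_G[g]$ and $h'\in N_H(h)$. For $g\in V(G)$, the maximal linked subsets of $C_g$ partition $C_g$, and we call them the \emph{clusters at $g$}. A cluster $K$ at $g$ is \emph{bad} if $(g,h)$ is stranded for every $h\in K$. Let $b_g$ be the number of bad clusters at $g$.

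Let $K$ be a bad cluster at $g$, and let $h\in K$. Since $D$ is semitotal, it contains a vertex $(g',h')\ne(g,h)$ with $d_G(g,g')+d_H(h,h')\le2$. We have $h'\ne h$ because $(g,h)$ is lonely, and $d_H(h,h')\ne1$ because $(g,h)$ is stranded. Hence $d_H(h,h')=2$ and $g'=g$. It follows that $h'\in K$. Moreover, $h$ and $h'$ have a common neighbor, so $\{h,h'\}$ is a patch.

For each $g$ and each bad cluster at $g$, choose one such pair $\{(g,h),(g,h')\}$ and \emph{send} it to an arbitrary neighbor of $g$ in $G$. The chosen pairs are pairwise disjoint. If $a_g$ denotes the number of pairs sent to $g$, then
\begin{equation}\label{eq:balance}
\sum_{g\in V(G)}a_g=\sum_{g\in V(G)}b_g.
\end{equation}

\medskip\noindent\textbf{Step 3: counting in one copy of $H$.} Fix $g\in V(G)$. Let
$$I:=\{i:g\in L_i\},\qquad J:=\{i:g\in W_i\},$$
and let $M$ be the set of indices $i$ such that $D_i$ contains a member of a pair sent to $g$. Put $E_i:=D_i\cap(N_G[g]\times V(H))$. The first coordinates of any two vertices of $E_i$ are within distance two. So if $E_i$ contains a lonely vertex, it contains nothing else. This gives the following description.
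\begin{itemize}
\item If $i\in I$, then $E_i$ is empty.
\item If $i\in J$, then $E_i$ consists of one lonely vertex, whose first coordinate is $g$.
\item If $i\in M$, then $E_i$ consists of one stranded vertex, which belongs to a pair sent to $g$. Its first coordinate is a neighbor of $g$.
\end{itemize}
In particular, $I$, $J$ and $M$ are pairwise disjoint, and $|M|=2a_g$. Let $Z$ be the union of the parts $\pi_i$ with $i\in I\cup J\cup M$. By~\eqref{eq:exchange},
\begin{equation}\label{eq:lower}
\sigma_H(Z)\ge|I|+|J|+2a_g.
\end{equation}

We now cover $Z$ by patches in another way. First let $h\in Z\setminus N_H[C_g]$, say $h\in\pi_i$. Then $(g,h)$ is not in $D$ and has no vertical neighbor in $D$. It therefore has a horizontal neighbor $(g',h)\in D$, which lies in $E_i$. By the description above, $i\in M$, and $(g',h)$ belongs to a pair sent to $g$. The second coordinates of each such pair form a patch, so
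\begin{equation}\label{eq:outside}
\sigma_H(Z\setminus N_H[C_g])\le a_g.
\end{equation}

Next let $K$ be a cluster at $g$ that is not bad and contains no two adjacent vertices. We claim that $N_H[K]\not\subseteq Z$. Choose $h\in K$ such that $(g,h)$ is not stranded.

Suppose that $(g,h)$ is not lonely, and let $h\in\pi_i$. Then $E_i$ contains a non-lonely vertex. Hence $i\notin I\cup J\cup M$, and $h\notin Z$.

Suppose instead that $(g,h)$ is lonely. Then there is a vertex $(g',h')\in D$ with $g'\in N_G[g]$ and $h'\in N_H(h)$. Here $g'\ne g$, since otherwise $h$ and $h'$ would be adjacent vertices of $K$. Let $h'\in\pi_j$, so that $(g',h')\in E_j$. As $g'\ne g$, we have $j\notin I\cup J$. The vertex $(g,h)$ witnesses that $(g',h')$ is not stranded, so $j\notin M$. Hence $h'\notin Z$, and the claim follows.

By Lemma~\ref{lem:linked}, the set $Z\cap N_H[K]$ can thus be covered by $|K|$ patches if the cluster $K$ is not bad, and by $|K|+1$ patches if it is bad. Summing over the clusters at $g$ and adding~\eqref{eq:outside}, we get
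$$\sigma_H(Z)\le|C_g|+b_g+a_g.$$
Comparing with~\eqref{eq:lower} gives
$$|\{i:g\in S_i\}|=|I|+|J|\le|C_g|+b_g-a_g.$$
When we sum over $g$, the last two terms cancel by~\eqref{eq:balance}. This proves~\eqref{eq:total}.

\medskip\noindent\textbf{Step 4: the two bounds.} Summing~\eqref{eq:row} over $i$ gives
$$k\gs(G)\le|D|+\sum_{i=1}^k\tau_G(S_i).$$
By Lemma~\ref{lem:half} and~\eqref{eq:total}, the right-hand side is at most $2|D|$. By Lemma~\ref{lem:third} and~\eqref{eq:total}, it is also at most $\frac43|D|+\frac13k\rt(G)$. Solving each of these inequalities for $|D|$ yields the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:key} and Lemma~\ref{lem:sandwich},
$$\gs(G\square H)\ge\tfrac12\gs(G)\sigma(H)\ge\tfrac12\gs(G)\gs(H).$$

For the optimality, let $n\ge2$. Let $G$ consist of $n$ paths $zp_iq_ir_is_i$ that share only the vertex $z$. Let $H$ consist of $n$ paths $wu_jv_j$ that share only the vertex $w$. A semitotal dominating set of $G$ contains $r_i$ or $s_i$, together with a second vertex of $\{p_i,q_i,r_i,s_i\}$, for every $i$. Hence $\gs(G)\ge2n$. A dominating set of $H$ meets every set $\{u_j,v_j\}$, so $\gs(H)\ge n$. Now consider
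$$D:=\big(\{z\}\times V(H)\big)\cup\big(V(G)\times\{w\}\big)\cup\{(r_i,v_j):i,j\in[n]\}.$$
The first two parts of $D$ dominate everything outside the sets $\{q_i,r_i,s_i\}\times\{v_j\}$, and each of these sets is dominated by $(r_i,v_j)$. The vertex $(r_i,v_j)$ is at distance two from $(r_i,w)$, and all other vertices of $D$ have a neighbor in $D$. So $D$ is a semitotal dominating set, of size $n^2+6n+1$. Therefore
$$\frac{\gs(G\square H)}{\gs(G)\gs(H)}\le\frac{n^2+6n+1}{2n^2},$$
which tends to $\frac12$ as $n\to\infty$.\footnote{The tree $H$ has $n$ pairwise disjoint closed neighborhoods. For large $n$, these examples therefore contradict the packing bound stated as Theorem~1 in the arXiv version of~\cite{ADK}. We make no use of that bound.}
\end{proof}

We turn to total domination. We run the counting argument behind Theorem~\ref{thm:ho} and note that, in the extremal case, it must be tight for \emph{every} admissible partition of $V(H)$. This allows us to fit the partition to the dominating set. Specially chosen partitions were also used for ordinary domination by Zerbib~\cite{Zerbib} and by Aliabadi and Krop~\cite{AK}.

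\begin{proof}[Proof of Theorem~\ref{thm:equality}]
If $H$ consists of $m$ copies of $K_2$, then $\gt(G\square H)=m\gt(G\square K_2)$ and $\frac12\gt(G)\gt(H)=m\gt(G)$. So it remains to show that Ho's inequality is strict when each of $G$ and $H$ has a component with at least three vertices. Both sides of the inequality are sums over pairs of components, and Theorem~\ref{thm:ho} applies to each pair. We may therefore assume that $G$ and $H$ are connected and have at least three vertices each.

Put $p:=\gt(G)$ and $k:=\gt(H)$. Suppose for a contradiction that $G\square H$ has a total dominating set $D$ with $2|D|=pk$.

\medskip\noindent\textbf{Step 1: the tight inequalities.} Call a partition of $V(H)$ \emph{optimal} if it has $k$ parts, each contained in an open neighborhood. Any list of $k$ open neighborhoods covering $V(H)$ yields an optimal partition, by assigning each vertex to the first set in the list that contains it. No part is empty, by the minimality of $k$.

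For $\pi\subseteq V(H)$, put
$$P(\pi):=\bigcup_{h\in\pi}R_h,\qquad L(\pi):=V(G)\setminus N_G(P(\pi)).$$
Let $\pi_1,\dots,\pi_k$ be an optimal partition. For every $i$, Lemma~\ref{lem:half} gives
\begin{equation}\label{eq:trow}
p\le|P(\pi_i)|+\tau_G(L(\pi_i))\le\sum_{h\in\pi_i}|R_h|+|L(\pi_i)|.
\end{equation}
For $g\in V(G)$, let $I_g:=\{i:g\in L(\pi_i)\}$. If $i\in I_g$ and $h\in\pi_i$, then $(g,h)$ has no horizontal neighbor in $D$, so it has a vertical one. Thus
\begin{equation}\label{eq:contained}
\pi_i\subseteq N_H(C_g)\qquad\text{for all }i\in I_g.
\end{equation}
Hence $V(H)$ is covered by the sets $N_H(h)$ with $h\in C_g$, together with one open neighborhood for each part $\pi_i$ with $i\notin I_g$. This list has $|C_g|+k-|I_g|$ members, and so
\begin{equation}\label{eq:tcol}
|I_g|\le|C_g|.
\end{equation}
Summing~\eqref{eq:trow} over $i$ and applying~\eqref{eq:tcol} gives $pk\le2|D|$. By our assumption, equality therefore holds throughout~\eqref{eq:trow} and~\eqref{eq:tcol}, for every optimal partition and all $i$ and $g$.

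\medskip\noindent\textbf{Step 2: changing the partition.} Let $(g,h)\in D$. By equality in~\eqref{eq:tcol}, the list just constructed for $g$ has exactly $k$ members. Put $N_H(h)$ first, followed by the other sets $N_H(h')$ with $h'\in C_g$. In the resulting optimal partition, $N_H(h)$ is a part, and $N_H(C_g)$ is the union of exactly $|C_g|$ parts.

Apply~\eqref{eq:contained} and equality in~\eqref{eq:tcol} to this new partition. They show that the parts indexed by $I_g$ are precisely the parts contained in $N_H(C_g)$. So no vertex $(g,u)$ with $u\in N_H(C_g)$ has a horizontal neighbor in $D$.

Call $h\in V(H)$ \emph{occupied} if $R_h\neq\emptyset$. We have proved the following two statements.
\begin{itemize}
\item[(a)] If $h$ is occupied, then $N_H(h)$ is a part of some optimal partition.
\item[(b)] No vertex of $G\square H$ has both a horizontal and a vertical neighbor in $D$.
\end{itemize}

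\medskip\noindent\textbf{Step 3: two open packings.} Let $h$ be occupied, and write $P:=P(N_H(h))$ and $L:=L(N_H(h))$. By~(a), equality holds in~\eqref{eq:trow} for the part $N_H(h)$. Hence the sets $R_u$ with $u\in N_H(h)$ are pairwise disjoint, and
$$p=|P|+|L|,\qquad \tau_G(L)=|L|.$$
The set $P$ consists of those $g$ for which $(g,h)$ has a vertical neighbor in $D$. The set $N_G(R_h)$ consists of those $g$ for which $(g,h)$ has a horizontal neighbor in $D$. Since $D$ is total dominating, (b) gives
$$P=V(G)\setminus N_G(R_h).$$
In particular, no vertex of $R_h$ has a neighbor in $P$, so $R_h\subseteq L$. We obtain
$$p\le|R_h|+\tau_G(P)\le|L|+|P|=p.$$
Thus $R_h=L=V(G)\setminus N_G(P)$ and $\tau_G(P)=|P|$. By Lemma~\ref{lem:half}, both $R_h$ and $P$ are open packings.

\medskip\noindent\textbf{Step 4: counting degrees.} Let $n:=|V(G)|$, and for $X\subseteq V(G)$ let $\omega(X):=\sum_{g\in X}(\deg_G(g)-1)$. An open packing $X$ satisfies $|N_G(X)|=|X|+\omega(X)$. In the situation of Step~3, we have $|P|+|R_h|=p$ and
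$$n=|P|+|N_G(R_h)|=|R_h|+|N_G(P)|.$$
It follows that
$$\omega(R_h)=\omega(P)=n-p.$$
The identity $\omega(R_u)=n-p$ thus holds for every occupied vertex $u$. Since $P$ is the disjoint union of the sets $R_u$ with $u\in N_H(h)$, we get
$$n-p=\omega(P)=(n-p)\cdot|\{u\in N_H(h):u\text{ is occupied}\}|.$$
Deleting one leaf from a spanning tree of $G$ leaves a total dominating set of $G$, because $n\ge3$. So $n-p>0$, and every occupied vertex of $H$ has exactly one occupied neighbor.

As $H$ is connected and has at least three vertices, it is not $1$-regular. Hence there is a vertex $h_0$ with $R_{h_0}=\emptyset$. Our assumptions are symmetric in $G$ and $H$, so there is also a vertex $g_0$ with $C_{g_0}=\emptyset$. But then $(g_0,h_0)$ has no neighbor in $D$. This contradiction completes the proof.
\end{proof}

\end{document}
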